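\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\GC}{\Gamma^{\mathbb C}}
\newcommand{\cW}{\mathcal W}
\newcommand{\sn}{\mathsf n}
\newcommand{\su}{\mathsf u}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Temp}{Temp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title{Gustafson integrals for $GL(N)$ over a local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first Gustafson integral is known to have an analog over the complex field. We prove that this analog, and a transformation between integrals of different dimensions which contains it, hold over every local field of characteristic zero. The integration runs over the tempered dual of $GL(n)$, the gamma functions become Rankin--Selberg gamma factors, and the external parameters may be arbitrary tempered representations, including supercuspidal ones. The range of convergence that we obtain is sharp.
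\end{abstract}

\section{Introduction}

Gustafson's integrals \cite{Gus} are multidimensional versions of the Barnes lemmas. Derkachov, Manashov and Valinevich \cite{DMV} found that the first of them keeps its form if Euler's gamma function is replaced by the gamma function of the field $\mathbb C$ \cite{GGR}, and each contour integral by an integral over the characters of $\mathbb C^\times$. Their derivation assumed the completeness of a system of eigenfunctions of the $SL(2,\mathbb C)$ spin chain. Derkachov and Manashov \cite{DM} then proved the formula by residues, and the completeness was established in \cite{Man}. Transformations between complex integrals of different dimensions were conjectured in \cite{DM}. Sarkissian and Spiridonov \cite{SS} obtained them as limits of Rains' elliptic transformations \cite{Rains}.

Over other fields, the identities of this type that we know of involve a single integration. Barnes identities for Gauss sums are due to Helversen-Pasotto \cite{HP} and Li and Soto-Andrade \cite{LS} for finite fields, and to Li \cite{Li} and G\'erardin and Li \cite{GL} for non-archimedean local fields. Mellin--Barnes integrals over an arbitrary local field also appear in the work of Venkatesh and Wang on the $6j$ symbol \cite{VW}.

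Here we treat all dimensions and all local fields $F$ of characteristic zero. An $n$-tuple of unitary characters of $\mathbb C^\times$ is a tempered representation of $GL(n,\mathbb C)$, and the Sklyanin measure of \cite{DMV} is, up to a constant, the Plancherel measure $\mu_n$ of that group. This leads to the integrals
\begin{equation}\label{J}
J_n(\pi,\pi')=\int_{\Temp GL(n,F)}\omega_\sigma(-1)^N\,\bG(\pi\times\sigma^\vee)\,\bG(\pi'\times\sigma)\,d\mu_n(\sigma).
\end{equation}
The parameters $\pi,\pi'$ describe representations of $GL(N,F)$, the function $\bG$ is the inverse of the Rankin--Selberg gamma factor, and $\omega_\sigma$ is the central character. Our result, Theorem~\ref{main}, is that for $n+k=N-1$
\begin{equation}\label{trans}
J_n(\pi,\pi')=\omega(-1)^k\,\frac{\bG(\pi\times\pi')}{\bG(\omega|\cdot|^{-k})}\;J_k(\pi^\sharp,\pi'^\sharp),
\end{equation}
where $\omega=\omega_\pi\omega_{\pi'}$ and $\pi^\sharp=\pi^\vee|\det|^{1/2}$. As $J_0=1$, the case $k=0$ is a closed evaluation.

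For $F=\mathbb C$ and $k=0$ this is the main formula of \cite{DMV}. For $F=\mathbb C$ and $k>0$ it is a transformation of the kind treated in \cite{DM,SS}, and there we claim only a new proof. For real and $p$-adic fields the multidimensional identities are, to our knowledge, new, even when $k=0$ and $\pi,\pi'$ are sums of characters. Over these fields \eqref{J} has contributions from the discrete series, which are absent over $\mathbb C$. A supercuspidal $\pi$ does not split into characters at all, so the residue and limit methods of \cite{DM,SS} do not apply. The second (symplectic) Gustafson integral is not considered.

As in \cite{DMV}, the identity arises from computing one matrix element in two ways. The tools are the functional equations of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS} and the Whittaker--Plancherel formula. A link between archimedean Rankin--Selberg integrals and multiple Barnes integrals goes back to Stade \cite{Stade}. The idea of recovering Whittaker functions by averaging matrix elements over a unipotent group is taken from \cite{LM,SV}.

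Section~\ref{sec:prelim} fixes the normalizations and states the results that we quote. In Section~\ref{sec:main} we compute the matrix elements, derive \eqref{trans} and give an application. Appendix~\ref{app:est} proves an estimate used on the way. Appendix~\ref{app:expl} writes the integrals out and compares them with \cite{DMV}.

\section{$GL(N)$ over a local field}\label{sec:prelim}

Let $F$ be $\mathbb R$, $\mathbb C$ or a finite extension of $\mathbb Q_p$. Let $|\cdot|$ be its normalized absolute value, so that $|x|=x\bar x$ on $\mathbb C$. We fix a nontrivial additive character $\psi$ and the self-dual measure $dx$.

In $G_n=GL(n,F)$ let $U_n$, $T_n$, $K_n$ be the upper unipotent, diagonal and standard maximal compact subgroups. Put $\psi(u)=\psi(\sum u_{i,i+1})$ on $U_n$ and $\delta_n(t)=\prod_{i<j}|t_i/t_j|$ on $T_n$. Vectors are rows, and $e_1,\dots,e_n$ is the standard basis. The size $\|v\|$ is defined by $\|\lambda e_n\kappa\|=|\lambda|$ for $\kappa\in K_n$, and $\|g\|$ is the larger of the operator norms of $g$ and $g^{-1}$. The group $G_0$ is trivial.

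We use the measures $|\det g|^{-n}\prod dg_{ij}$ on $G_n$ and $\prod du_{ij}$ on $U_n$, and their quotient on $X_n=U_n\backslash G_n$. In Iwasawa coordinates the latter is a multiple of $\delta_n(t)^{-1}dt\,d\kappa$. On lower triangular representatives it equals $\prod_i|b_{ii}|^{i-1-n}\prod_{i\ge j}db_{ij}$, which gives
\begin{align}
\int_{X_n}f&=\int_{F^n}dv\int_{X_{n-1}}\big(f|\det|^{-1}\big)\big(\diag(a,1)g_v\big)\,da,\qquad e_ng_v=v,\label{m1}\\
\int_{X_{n+k}}f&=\int_{M_{k\times n}}dY\int_{X_n\times X_k}f\big(\diag(g,h)\bar\sn_Y\big)\frac{|\det h|^{n}}{|\det g|^{k}}\,dg\,dh,\qquad
\bar\sn_Y=\begin{pmatrix}1_n&0\\Y&1_k\end{pmatrix}.\label{m2}
\end{align}
Let $w_n$ be the antidiagonal permutation matrix. The automorphism $g^*=w_n(g^{T})^{-1}w_n$ preserves $U_n$ and all these measures, and $\psi(u^*)=\psi(u)^{-1}$.

\subsection{Whittaker functions and the Plancherel measure}

Let $\Temp_n$ be the set of irreducible tempered representations of $G_n$. The Plancherel measure is defined by $f(1)=\int\operatorname{tr}\sigma(f)\,d\mu_n(\sigma)$. Every $\pi\in\Temp_N$ has a Whittaker model $\cW(\pi,\psi)$, which consists of smooth functions with $W(ug)=\psi(u)W(g)$. We write $gW$ for the right translate of $W$. Both $\overline W$ and $W^*(g)=W(g^*)$ lie in $\cW(\pi^\vee,\psi^{-1})$. We use three standard facts.

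\begin{itemize}
\item \emph{Growth} (\cite[Ch.~15]{Wal}, \cite{LM0}). For all $\varepsilon,R>0$, uniformly in $t\in T_N$ and $\kappa\in K_N$,
\begin{equation}\label{gauge}
|W(t\kappa)|\ll\delta_N(t)^{1/2}\prod_{i<N}|y_i|^{-\varepsilon}(1+|y_i|)^{-R},\qquad y_i=t_i/t_{i+1}.
\end{equation}
Call a continuous $(U_n,\psi^{\pm1})$-equivariant function on $G_n$ \emph{decaying} if its value at $t\kappa$ is $O(\delta_n(t)^{1/2}\|t\|^{-c})$ for some $c>0$. For $m=N-n\ge1$, it follows from \eqref{gauge} that
\begin{equation}\label{decay}
W(\diag(g,1_m))|\det g|^{z-m/2}\quad\text{and}\quad W(\diag(1_m,g))|\det g|^{z-1+m/2}
\end{equation}
are decaying for $\re z>0$ and for $\re z<1$, respectively.

\item \emph{Kirillov model} (\cite{JS81,Ber,Bar}). For $\sigma\in\Temp_n$ the norm
\[
\|E\|^2=\int_{X_{n-1}}|E(\diag(1,a))|^2da
\]
on $\cW(\sigma,\psi)$ is finite and $G_n$-invariant. The functions $E(\diag(1,\cdot))$ are dense in $L^2(X_{n-1},\psi)$. On $L^2(X_n,\psi)$ the right translations act irreducibly together with the multiplications by $\psi(xg^{-1}e_1^T)$, $x\in F^n$. The same is true with the multiplications by $\psi(e_ngx^T)$.

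\item \emph{Completeness} (\cite[\S6.3]{SV}, \cite[\S2.14]{BP}; for the normalization, \cite[\S4]{LM}). Let $\varphi,\varphi'$ be decaying functions, equivariant under $\psi$ and $\psi^{-1}$ respectively. Then
\begin{equation}\label{WP}
\int_{X_n}\varphi\varphi'=\int_{\Temp_n}(\varphi,\varphi')_\sigma\,d\mu_n(\sigma),\qquad
(\varphi,\varphi')_\sigma=\sum_E\int_{X_n}\varphi\overline E\,\int_{X_n}\varphi'E,
\end{equation}
where $E$ runs over an orthonormal basis of $\cW(\sigma,\psi)$.
\end{itemize}
The last two facts are usually stated with $\diag(a,1)$. The versions above follow by applying $*$, which preserves the Haar measure and therefore $\mu_n$.

\subsection{Gamma factors}

Let $\gamma(s,\pi\times\sigma,\psi)$ be the Rankin--Selberg gamma factor. Put
\[
\bG(s,\pi\times\sigma)=\frac1{\gamma(s,\pi\times\sigma,\psi)}=\frac{L(s,\pi\times\sigma)}{\epsilon(s,\pi\times\sigma,\psi)L(1-s,\pi^\vee\times\sigma^\vee)} .
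\]
These factors are multiplicative under parabolic induction and agree with the factors of the tensor product of the Langlands parameters. For $\pi\in\Temp_N$ and $\sigma\in\Temp_n$ the $L$-factor has no poles in $\re s>0$. Hence $\bG$ has neither zeros nor poles in $0<\re s<1$. Replacing $\psi$ by $\psi^{-1}$ multiplies $\gamma$ by $\omega_\pi(-1)^n\omega_\sigma(-1)^N$, and $\overline{\gamma(s,\pi\times\sigma,\psi)}=\gamma(\bar s,\pi^\vee\times\sigma^\vee,\psi^{-1})$.

For Schwartz functions put $\widehat\Phi(\xi)=\int\Phi(v)\psi(v\xi^T)dv$. If $\omega$ is a unitary character and $0<\re z<1$, Tate's functional equation reads
\begin{equation}\label{Tate}
\int_F\phi(t)\omega(t)|t|^{z-1}dt=\bG(z,\omega)\int_F\widehat\phi(t)\omega(t)^{-1}|t|^{-z}dt .
\end{equation}
We need two functional equations of higher rank (\cite[\S2]{JPSS}, \cite{JS90,Jac}). Let $\pi,\pi'\in\Temp_N$, $\omega=\omega_\pi\omega_{\pi'}$, $W\in\cW(\pi,\psi)$ and $W'\in\cW(\pi',\psi^{-1})$.

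\begin{itemize}
\item \emph{The pair $G_N\times G_N$.} For $v\in F^N\setminus0$ put
\[
B_s(v;W,W')=\int_{X_{N-1}}\big(WW'|\det|^{s-1}\big)\big(\diag(a,1)g_v\big)\,da,\qquad e_Ng_v=v .
\]
This does not depend on the choice of $g_v$. By \eqref{gauge} it converges for $\re s>0$, is holomorphic in $s$ and is continuous in $v$. It satisfies
\begin{equation}\label{cov}
B_s(\lambda vg;W,W')=\omega(\lambda)|\lambda|^{N(s-1)}|\det g|^{s-1}B_s(v;gW,gW'),
\end{equation}
and $|B_s(v)|\ll\|v\|^{N(\re s-1)}$ uniformly in $\im s$. By \eqref{m1} the Rankin--Selberg integral $\int_{X_N}WW'\Phi(e_Ng)|\det g|^s$ equals $\int\Phi B_s$. For $0<\re s<1$ its functional equation takes the form
\begin{equation}\label{FE1}
\int\Phi(v)B_s(v;W,W')dv=\omega_{\pi'}(-1)^{N-1}\bG(s,\pi\times\pi')\int\widehat\Phi(\xi)B_{1-s}(\xi w_N;W'^*,W^*)d\xi .
\end{equation}

\item \emph{The pair $G_N\times G_n$.} Write $N=k+1+n$ and $V=M_{k\times n}(F)$. For $Y\in V$ and $x\in F^n$ put
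\[
\sn_Y=\begin{pmatrix}1_k&0&Y\\&1&0\\&&1_n\end{pmatrix},\qquad
\su_x=\begin{pmatrix}1_k&0&0\\&1&x\\&&1_n\end{pmatrix},\qquad
w=\begin{pmatrix}0&1_n\\1_{k+1}&0\end{pmatrix}.
\]
The matrices $\sn_Y$ and $\su_x$ commute. Moreover $e_Nw=e_{k+1}$, $w\sn_Yw^{-1}=\diag(\bar\sn_Y,1)$, and $w\diag(h,1,g)w^{-1}=\diag(g,h,1)$ for $g\in G_n$, $h\in G_k$.

The integral $\int_VW(\diag(g,1_{k+1})w\sn_Y)dY$ converges absolutely and equals $W_0(\diag(g,1_{k+1}))$ for some $W_0\in\cW(\pi,\psi)$. For $\sigma\in\Temp_n$ and $E\in\cW(\sigma,\psi^{-1})$,
\begin{multline}\label{FE2}
\int_{X_n}\int_VW(\diag(g,1_{k+1})w\sn_Y)\,dY\,E(g)|\det g|^{z-\frac{k+1}2}dg\\
=\frac{\omega_\sigma(-1)^{N-1}}{\gamma(z,\pi\times\sigma,\psi)}\int_{X_n}W(\diag(1_{k+1},g))E(g)|\det g|^{z+\frac{k-1}2}dg .
\end{multline}
This is the functional equation with the largest unipotent integration, applied to $wW$, after the substitution $g\mapsto w_n(g^T)^{-1}$ on the dual side. By \eqref{decay} both sides converge for $0<\re z<1$.
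\end{itemize}

\section{Matrix elements and the integral identity}\label{sec:main}

Until Section~\ref{sec:thm} we keep the notation $\pi,\pi',W,W',\omega$, with $N=k+1+n\ge2$. The basic matrix element is
\[
C_n(s;W,W')=\int_{F^n}B_s\big((0_k,1,x);W,W'\big)\,dx .
\]
By the bound on $B_s$ it is holomorphic for $0<\re s<(k+1)/N$ and bounded in closed substrips. A subscript $k$ in place of $n$ always denotes the same object with $n$ and $k$ interchanged. Put
\[
A(s)=\omega_{\pi'}(-1)^{N-1}\frac{\bG(s,\pi\times\pi')}{\bG(Ns-k,\omega)} .
\]

\begin{proposition}\label{radon}
For $k<N\re s<k+1$ one has $C_n(s;W,W')=A(s)\,C_k(1-s;W'^*,W^*)$.
\end{proposition}

\begin{proof}
Write $v=(y,t,x)\in F^k\times F\times F^n$. In \eqref{FE1} take
\[
\Phi=|\varepsilon|^{-k}\Phi_1(y/\varepsilon)\phi(t)\Phi_2(\varepsilon x),\qquad
\widehat\Phi=\widehat\Phi_1(\varepsilon y)\widehat\phi(t)|\varepsilon|^{-n}\widehat\Phi_2(x/\varepsilon),
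\]
with $\int\Phi_1=\Phi_2(0)=1$, and let $\varepsilon\to0$. We have $|B_s(\varepsilon y,t,x)|\ll\|(t,x)\|^{N(\re s-1)}$, which is integrable against $|\phi(t)|\,dt\,dx$ in the given strip. By dominated convergence and \eqref{cov}, the left side of \eqref{FE1} tends to
\[
C_n(s;W,W')\int\phi(t)\omega(t)|t|^{Ns-k-1}dt .
\]
In the same way the integral on the right side tends to
\[
C_k(1-s;W'^*,W^*)\int\widehat\phi(t)\omega(t)^{-1}|t|^{k-Ns}dt .
\]
It remains to use \eqref{Tate} with $z=Ns-k$.
\end{proof}

\subsection{Expansion over the tempered dual}

The integral \eqref{J} will appear after $C_n$ is averaged over the shifts $\sn_Y$. We first study the expression that this average formally produces. Put
\begin{align*}
TW(g,h,x)&=\int_VW\big(\diag(g,h,1)w\sn_Y\su_x\big)\,dY,\\
R_n(s;W,W')&=\int_{F^n}\int_{X_n\times X_k}TW\cdot TW'\;|\det g|^{s-1-k}|\det h|^{s-1+n}\,dg\,dh\,dx,\\
D_n(s;W,W')&=\int_{X_n\times X_k}(WW')(\diag(h,1,g))\,|\det g|^{s+k}|\det h|^{s-1-n}\,dg\,dh .
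\end{align*}
On diagonal matrices $\delta_N(\diag(h,1,g))=\delta_k(h)\delta_n(g)|\det h|^{n+1}|\det g|^{-k-1}$. So by \eqref{gauge} the integral $D_n$ converges absolutely for $0<\re s<1$. The substitution $g\mapsto g^*$, $h\mapsto h^*$ gives
\begin{equation}\label{Dsym}
D_n(s;W,W')=D_k(1-s;W'^*,W^*).
\end{equation}
Finally, let
\[
I_n(s;\pi,\pi')=\int_{\Temp_n}M(\sigma)\,d\mu_n(\sigma),\qquad
M(\sigma)=\frac1{\gamma(\frac s2,\pi\times\sigma^\vee,\psi)\,\gamma(\frac s2,\pi'\times\sigma,\psi^{-1})},
\]
with $I_0=1$. If $0<s<1$ and $\pi'=\pi^\vee$, then $M>0$.

The next lemma shows that the integration over $x$ gives all $\sigma$ the same weight.

\begin{lemma}\label{flat}
Let $\varphi,\varphi'$ be as in \eqref{WP}, with $n\ge1$, and square integrable for $|\det g|\,dg$. Put $\varphi_x(g)=\psi(xg^{-1}e_1^T)\varphi(g)$ and $\varphi'_x(g)=\psi(-xg^{-1}e_1^T)\varphi'(g)$. Then for every $\sigma\in\Temp_n$
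\[
\int_{F^n}(\varphi_x,\varphi'_x)_\sigma\,dx=\int_{X_n}\varphi\varphi'\,|\det g|\,dg .
\]
\end{lemma}

\begin{proof}
By polarization we may take $\varphi'=\bar\varphi$. For $\xi\in F^n\setminus0$ choose $g^\xi$ with $(g^\xi)^{-1}e_1^T=\xi^T$. Applying $*$ to \eqref{m1} gives $\int\varphi_x\overline E=\widehat{c_E}(x)$, where
\[
c_E(\xi)=\int_{X_{n-1}}\big(\varphi\,|\det|\,\overline E\big)\big(\diag(1,a)g^\xi\big)\,da
\]
is an integrable function. By Plancherel's theorem on $F^n$, the left side in the lemma is $\int\sum_E|c_E(\xi)|^2d\xi$. For each $\xi$ the functions $a\mapsto E(\diag(1,a)g^\xi)$ form an orthonormal basis of $L^2(X_{n-1},\psi)$. Thus, for almost all $\xi$,
\[
\sum_E|c_E(\xi)|^2=\int_{X_{n-1}}\big(|\varphi|^2|\det|^2\big)\big(\diag(1,a)g^\xi\big)\,da .
\]
The integral of this over $\xi$ is $\int|\varphi|^2|\det g|\,dg$.
\end{proof}

\begin{proposition}\label{spec}
Let $0<s<1$. The identity
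\begin{equation}\label{RID}
R_n(s;W,W')=I_n(s;\pi,\pi')\,D_n(s;W,W')
\end{equation}
holds in $[0,\infty]$ if $\pi'=\pi^\vee$ and $W'=\overline W$. It holds for all $W,W'$, with absolutely convergent integrals, if $I_n(s;\pi,\pi^\vee)$ and $I_n(s;\pi'^\vee,\pi')$ are finite. For given $s,\pi,\pi'$ the form $D_n$ is not identically zero.
\end{proposition}

\begin{proof}
For $n=0$ we have $R_0=D_0$. Let $n\ge1$, fix $h$ and $x$, and put $W_{h,x}=\diag(h,1,1_n)\su_xW$. The substitution $Y\mapsto hY$ gives
\[
f(g):=|\det g|^{\frac{s-k-1}2}\int_VW_{h,x}(\diag(g,1_{k+1})w\sn_Y)dY=|\det g|^{\frac{s-k-1}2}|\det h|^n\,TW(g,h,x).
\]
Moving $\su_x$ to the left gives
\[
|\det g|^{\frac{s+k-1}2}W_{h,x}(\diag(1_{k+1},g))=\varphi_x(g),\qquad\varphi(g):=|\det g|^{\frac{s+k-1}2}W(\diag(h,1,g)).
\]
Define $f'$ and $\varphi'$ from $W'$ in the same way. All these functions are decaying by \eqref{decay}, and $\varphi,\varphi'$ satisfy the hypothesis of Lemma~\ref{flat} because $s<1$.

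Apply \eqref{FE2} with $z=s/2$ to $(\pi,\sigma^\vee,\psi)$ and to $(\pi',\sigma,\psi^{-1})$. The signs cancel, and $(f,f')_\sigma=M(\sigma)(\varphi_x,\varphi'_x)_\sigma$. By \eqref{WP},
\[
R_n(s;W,W')=\int_{X_k}|\det h|^{s-1-n}dh\int_{F^n}dx\int_{\Temp_n}M(\sigma)(\varphi_x,\varphi'_x)_\sigma\,d\mu_n(\sigma).
\]
Integrating first over $x$ with Lemma~\ref{flat} gives \eqref{RID}. For $W'=\overline W$ every integrand is nonnegative, so the order of integration is irrelevant. In general $|M|$ is the geometric mean of the integrands of $I_n(s;\pi,\pi^\vee)$ and $I_n(s;\pi'^\vee,\pi')$. The Cauchy--Schwarz inequality and the positive case then give absolute convergence at each step.

For the last claim consider the functions
\[
W(\diag(h,1,g))|\det g|^{(s+k)/2}|\det h|^{(s-1-n)/2},\qquad W\in\cW(\pi,\psi).
\]
They form a nonzero subspace of $L^2(X_k,\psi)\otimes L^2(X_n,\psi)$. It is stable under $G_k\times G_n$ and under multiplication by $\psi(e_khy^T)$ and by $\psi(xg^{-1}e_1^T)$. These operators act irreducibly, so the subspace is dense. It therefore pairs nontrivially with any $W'$ such that $W'(1)\ne0$.
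\end{proof}

\subsection{Averaging over the shifts}

If $kn=0$, then $V=0$ and $R_n=C_n$. Otherwise the average needs justification. We estimate it directly for small $\re s$. Proposition~\ref{radon} transfers the estimate to $\re s$ near $1$, and interpolation covers the values in between.

\begin{lemma}\label{small}
Let $kn\ne0$ and $0<\re s<1/N$. Then $R_n(s;W,W')$ converges absolutely, and
\[
\int_V|C_n(s;\sn_YW,W')|\,dY\ll1+|s|,\qquad\int_VC_n(s;\sn_YW,W')\,dY=R_n(s;W,W').
\]
The implied constant does not depend on $\im s$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the $L^2$ space of $\psi$-equivariant functions over $X_n\times X_k\times F^n$ for the measure $dm=|\det g|^{-k}|\det h|^ndg\,dh\,dx$. Put
\[
f_Y(g,h,x)=W\big(\diag(g,h,1)w\sn_Y\su_x\big)|\det g\det h|^{(s-1)/2},
\]
and define $f'_Y$ from $W'$ likewise. By \eqref{m2}, $\int_V\|f_Y\|^2dY=C_n(\re s;W,\overline W)<\infty$. So $H(Y,Y')=\int f_Yf'_{Y'}\,dm$ is defined almost everywhere, and again by \eqref{m2}
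\[
C_n(s;\sn_YW,W')=\int_VH(Y+Y',Y')\,dY' .
\]
In Appendix~\ref{app:est} we prove that
\begin{equation}\label{Hest}
\int_V\int_V|H(Y,Y')|\,dY\,dY'\ll1+|s| ,
\end{equation}
which gives the asserted bound.

Now use \eqref{Hest} for the pair $(W,\overline W)$ at the point $\re s$. There $H$ is the scalar product of $f_Y$ and $f_{Y'}$. Hence the vectors $\int_{\|Y\|\le\rho}f_YdY$ satisfy the Cauchy criterion in $\mathcal H$ as $\rho\to\infty$. Their limit in $\mathcal H$ must equal their pointwise limit $TW\,|\det g\det h|^{(s-1)/2}$. The same holds for $W'$. Thus $R_n$ converges absolutely and equals $\iint H$.
\end{proof}

\begin{proposition}\label{avg}
The integral $R_n(s;W,W')$ converges absolutely and is holomorphic for $0<\re s<(k+1)/N$. For $k<N\re s<k+1$,
\begin{equation}\label{RR}
R_n(s;W,W')=A(s)\,R_k(1-s;W'^*,W^*).
\end{equation}
\end{proposition}

\begin{proof}
For $kn=0$ this is Proposition~\ref{radon}. Let $kn\ne0$ and put $\ell(s)=L(k+1-Ns,\omega^{-1})^{-1}$. This function is entire and has no zeros in $\re s<(k+1)/N$. The product $\ell(s)A(s)$ is holomorphic for $0<\re s<1$. By Proposition~\ref{radon} the two formulas
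\[
Z(s,Y)=\begin{cases}\ell(s)\,C_n(s;\sn_YW,W'),&0<\re s<(k+1)/N,\\[2pt]
\ell(s)A(s)\,C_k(1-s;W'^*,\sn_Y^*W^*),&k/N<\re s<1,\end{cases}
\]
define one holomorphic function on the strip $0<\re s<1$. In closed substrips it is $O(e^{c|\im s|})$, locally uniformly in $Y$. For archimedean $F$ this uses Stirling's formula.

The matrices $\sn_Y^*$ run, with the correct measure, over the group of shifts attached to $C_k$. They fix the vectors $(0_n,1,y)$, so \eqref{cov} gives
\[
C_k(1-s;W'^*,\sn_Y^*W^*)=C_k(1-s;\sn_{-Y}^*W'^*,W^*).
\]
Lemma~\ref{small} therefore applies to the first formula for $\re s<1/N$, and to the second for $\re s>1-1/N$.

Let $Z_\rho(s)=\int_{\|Y\|\le\rho}Z(s,Y)dY$ and $0<\varepsilon<1/N$. On the lines $\re s=\varepsilon$ and $\re s=1-\varepsilon$ the function $e^{s^2}Z_\rho(s)$ is bounded independently of $\rho$. Between these lines it tends to zero at infinity. By the maximum principle the family $Z_\rho$ is locally bounded on $0<\re s<1$. As $\rho\to\infty$ it converges for $\re s<1/N$. By Vitali's theorem it converges on the whole strip to a holomorphic function $Z_\infty$, and
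\begin{equation}\label{Zinf}
Z_\infty(s)=\begin{cases}\ell(s)R_n(s;W,W'),&0<\re s<1/N,\\ \ell(s)A(s)R_k(1-s;W'^*,W^*),&1-1/N<\re s<1.\end{cases}
\end{equation}

Take first $\pi'=\pi^\vee$ and $W'=\overline W$. Then $R_n(s;W,\overline W)=\int_0^\infty y^s\,d\nu(y)$ for a positive measure $\nu$, where $y=|\det g\det h|$. This integral converges for $0<\re s<1/N$, and $Z_\infty/\ell$ continues it holomorphically to $0<\re s<(k+1)/N$. By Landau's theorem, a finite abscissa of convergence of the Laplace transform of a positive measure is a singular point. Applied to the part $y>1$, this shows that the integral converges for $0<\re s<(k+1)/N$.

For arbitrary $W,W'$, absolute convergence and holomorphy of $R_n$ in this strip follow from the Cauchy--Schwarz inequality. Interchanging $n$ and $k$, we find that $R_k(1-s;W'^*,W^*)$ is holomorphic for $k/N<\re s<1$. So the two formulas \eqref{Zinf} extend to these larger strips, and on their intersection they give \eqref{RR}.
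\end{proof}

We can now remove the Whittaker functions. Choose $W$ with $W(1)\ne0$. The positive case of \eqref{RID} and Proposition~\ref{avg} show that $I_n(s;\pi,\pi^\vee)<\infty$ for $0<s<(k+1)/N$ and every $\pi\in\Temp_N$. For $k/N<s<(k+1)/N$ we may thus substitute \eqref{RID} on both sides of \eqref{RR}. By \eqref{Dsym} and the last claim of Proposition~\ref{spec} the factor $D_n$ cancels:
\begin{equation}\label{II}
I_n(s;\pi,\pi')=A(s)\,I_k(1-s;\pi'^\vee,\pi^\vee),\qquad k<Ns<k+1 .
\end{equation}

The range of convergence cannot be enlarged. Let $n\ge1$, $s_0=(k+1)/N$, $\pi'=\pi^\vee$ and $W'=\overline W$ with $W(1)\neq0$. Then $\omega=1$ and $A$ has a pole at $s_0$. The function $R_k(1-s;W'^*,W^*)$ is continuous and positive at $s_0$. By \eqref{RR}, $\int y^sd\nu$ is unbounded as $s\uparrow s_0$, so $\int y^{s_0}d\nu=\infty$. By \eqref{RID},
\begin{equation}\label{sharp}
I_n(s_0;\pi,\pi^\vee)=\infty .
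\end{equation}

\subsection{Gustafson integrals for $GL(N,F)$}\label{sec:thm}

It remains to let the exponents vary independently. A \emph{parameter of rank $N$} is a formal sum
\[
\pi=\pi_1[z_1]\boxplus\dots\boxplus\pi_p[z_p],\qquad\pi_i\in\Temp_{N_i},\quad z_i\in\mathbb C,\quad\textstyle\sum N_i=N,
\]
where $\pi_i[z_i]$ stands for $\pi_i|\det|^{z_i}$. Put $\omega_\pi=\prod\omega_{\pi_i}|\cdot|^{N_iz_i}$ and $\pi^\sharp=\boxplus\,\pi_i^\vee[\frac12-z_i]$. For a second parameter $\pi'=\boxplus\,\pi'_j[z'_j]$, with summands of ranks $N'_j$, put
\[
\bG(\pi\times\pi')=\prod_{i,j}\bG(z_i+z'_j,\pi_i\times\pi'_j).
\]
A tempered $\sigma$ is identified with $\sigma[0]$, and $\bG(\chi|\cdot|^z)=\bG(z,\chi)$ for a unitary character $\chi$. This defines the integrals $J_n$ in \eqref{J}, with $J_0=1$.

\begin{theorem}\label{main}
Let $F$ be a local field of characteristic zero, and let $N=n+k+1\ge2$ with $n,k\ge0$. Let $\pi,\pi'$ be parameters of rank $N$ whose exponents $z_i,z'_j$ have real parts in $(0,1)$. Put
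\[
\omega=\omega_\pi\omega_{\pi'},\qquad\Sigma=\sum_iN_i\re z_i+\sum_jN'_j\re z'_j .
\]
\begin{enumerate}
\item[(i)] For $n\ge1$, the integral $J_n(\pi,\pi')$ converges absolutely if and only if $\Sigma<k+1$.
\item[(ii)] If all $\re z_i,\re z'_j<\frac12$ and $k<\Sigma<k+1$, then both integrals below converge absolutely, and
\[
J_n(\pi,\pi')=\omega(-1)^k\,\frac{\bG(\pi\times\pi')}{\bG(\omega|\cdot|^{-k})}\;J_k(\pi^\sharp,\pi'^\sharp).
\]
\item[(iii)] If $\Sigma<1$, then
\[
\int_{\Temp_{N-1}}\omega_\sigma(-1)^N\,\bG(\pi\times\sigma^\vee)\,\bG(\pi'\times\sigma)\,d\mu_{N-1}(\sigma)=\frac{\bG(\pi\times\pi')}{\bG(\omega)} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We first find the size of the integrand. For $p$-adic $F$ with residue field of order $q$, let $c(\sigma)=q^{a(\sigma)}$, where $a$ is the conductor exponent. For archimedean $F$ let $c(\sigma)=\prod_{i\le n}(1+|u_i|)^{[F:\mathbb R]}$. Here $x\mapsto x^{u_i}\bar x^{u_i'}$ are the characters of $\mathbb C^\times$ in the Langlands parameter of $\sigma$, and $|u_i|$ is the ordinary modulus. In both cases $c(\sigma^\vee)=c(\sigma)\ge1$. For a fixed $\tau\in\Temp_m$ we claim that
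\begin{equation}\label{cond}
|\bG(z,\tau\times\sigma)|\asymp c(\sigma)^{m(\re z-1/2)},
\end{equation}
uniformly for $\sigma\in\Temp_n$ and $z$ in compact subsets of $0<\re z<1$.

For archimedean $F$ this is Stirling's formula. For $p$-adic $F$, each $L$-factor is a product of at most $mn$ terms $(1-\alpha q^{-z})^{-1}$ with $|\alpha|\le1$, so it is bounded above and below. It then suffices to show that $a(\tau\times\sigma)=m\,a(\sigma)+O(1)$. Artin and Swan conductors differ by at most the dimension. Let $\theta$ be an irreducible constituent of the Weil group representation of $\sigma$. If its slope exceeds all slopes of $\tau$, then $\operatorname{Sw}(\tau\otimes\theta)=m\operatorname{Sw}(\theta)$. Otherwise both numbers are bounded. This proves \eqref{cond}.

The integrand of $J_n$ therefore has size $c(\sigma)^{\Sigma-N}$, and that of $I_n(s)$ has size $c(\sigma)^{Ns-N}$. Part (i) follows from the convergence of $I_n$ for $0<s<(k+1)/N$ and from \eqref{sharp}. By the uniformity in \eqref{cond}, $J_n$ is holomorphic in the exponents in its domain of convergence.

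The conditions in (ii) define a convex tube in the variables $z_i,z'_j$. Both sides are holomorphic there, because $\sharp$ replaces $\Sigma$ by $N-\Sigma<n+1$. So it suffices to prove the identity on the totally real subspace $\re z_i=\re z'_j=s/2$, for one $s$ with $k<Ns<k+1$. Representations of $G_N$ unitarily induced from irreducible tempered ones are irreducible and tempered. By multiplicativity we may thus assume that $\pi=\tau[s/2]$ and $\pi'=\tau'[s/2]$ with $\tau,\tau'\in\Temp_N$. The rule for replacing $\psi$ by $\psi^{-1}$ gives
\[
I_n(s;\tau,\tau')=\omega_{\pi'}(-1)^nJ_n(\pi,\pi'),\qquad
I_k(1-s;\tau'^\vee,\tau^\vee)=\omega_\pi(-1)^kJ_k(\pi^\sharp,\pi'^\sharp).
\]
The second equality also uses the invariance of $\mu_k$ under $\sigma\mapsto\sigma^\vee$. Now \eqref{II} is the required identity, since $\omega_{\pi'}(-1)^{n+N-1}\omega_\pi(-1)^k=\omega(-1)^k$.

Part (iii) is the case $k=0$ of (ii), continued analytically to the convex tube $\re z_i,\re z'_j>0$, $\Sigma<1$.
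\end{proof}

The integrals $\int c(\sigma)^{-t}d\mu_n$ that occur in part (i) were studied by other methods in \cite{BM}.

\medskip
\noindent\emph{An application.} Take $n=\lfloor N/2\rfloor$. Then (ii) relates the gamma factor of $G_N\times G_N$ to twists of rank at most $N/2$ by an explicit formula. This gives a short proof of the supercuspidal case of Jacquet's local converse conjecture, which is a theorem of Chai \cite{Chai} and of Jacquet and Liu \cite{JL}.

Let $\tau,\rho$ be unitary supercuspidal representations of $G_N$ with the same central character. Suppose that $\bG(s,\tau\times\sigma)=\bG(s,\rho\times\sigma)$ for all $s$ and all tempered $\sigma$ of rank at most $N/2$. By complex conjugation the same holds for $\tau^\vee$ and $\rho^\vee$. Apply (ii) with $\pi=\tau[s/2]$, once with $\pi'=\tau^\vee[s/2]$ and once with $\pi'=\rho^\vee[s/2]$. Neither $J_n$ nor $J_k$ changes. For real $s$ they are nonzero, since their integrands have constant sign. Hence $\bG(s,\tau\times\rho^\vee)=\bG(s,\tau\times\tau^\vee)$. So $L(s,\tau\times\rho^\vee)$ has a pole at $s=0$, which forces $\tau\simeq\rho$.

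\appendix

\section{An estimate for matrix elements}\label{app:est}

We prove \eqref{Hest}. Replacing $W$ and $W'$ by their absolute values is not enough, so we keep the oscillation along the diagonal torus. Put $r=N-1$ and $\delta=\delta_r$. For $g=u\tau\kappa\in U_rT_rK_r$ and $c>0$ let
\[
\langle g\rangle=\max\big(\|\tau\|^2,|u_{12}|,\dots,|u_{r-1,r}|\big),\qquad\Theta_c(g)=\delta(\tau)^{1/2}\langle g\rangle^{-c}.
\]
These functions do not depend on the decomposition of $g$. They change by bounded factors when $g$ is multiplied on the right by elements of a compact set.

\begin{lemma}\label{Theta}
Let $a_Y=\left(\begin{smallmatrix}1_k&Y\\0&1_n\end{smallmatrix}\right)\in U_r$. For every $c>0$, $\int_V\int_{K_r}\Theta_c(\kappa a_Y)\,d\kappa\,dY<\infty$.
\end{lemma}

\begin{proof}
Let $\overline\Theta(g)=\int_{K_r}\Theta_c(\kappa g)d\kappa$, and let $\Xi(g)=\int_{K_r}\delta(\tau(\kappa g))^{1/2}d\kappa$ be Harish-Chandra's function. Then
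\[
\int_V\overline\Theta(a_Y)dY\ll\int_{G_r}\overline\Theta(g)\delta(\tau(g))^{1/2}dg=\int_{G_r}\Theta_c(g)\Xi(g)dg .
\]
For the inequality, restrict the middle integral to $g=a_Yu\tau\kappa$ with $u\in U_k\times U_n$ and $\tau$ bounded.

Let $g_1,\dots,g_r$ be the rows of $g$, and put
\[
\beta_r(g)=|\det g|^{(r-1)/2}\prod_{j<r}\|g_1\wedge\dots\wedge g_j\|^{-1}.
\]
If $g\in K_rtK_r$ with $|t_1|\ge\dots\ge|t_r|$, Harish-Chandra's bound states that $\Xi(g)\ll_\varepsilon\delta(t)^{-1/2}\|g\|^\varepsilon$ for every $\varepsilon>0$. Since $\|g_1\wedge\dots\wedge g_j\|\ll|t_1\cdots t_j|$, it gives $\Xi(g)\ll\beta_r(g)\|g\|^\varepsilon$.

In the coordinates $g=\tau u\kappa$ the Haar measure is $d\tau\,du\,d\kappa$. We have $\beta_r(\tau u)=\delta(\tau)^{-1/2}\beta_r(u)$, $\langle\tau u\rangle\ge\|\tau\|$ and $\langle\tau u\rangle^2\ge|u_{i,i+1}|$. It is therefore enough to show that, for every $c>0$ and all small $\varepsilon>0$,
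\begin{equation}\label{Uint}
\int_{U_r}\beta_r(u)\|u\|^\varepsilon\prod_{i<r}(1+|u_{i,i+1}|)^{-c}du<\infty .
\end{equation}
Bounds of this type are known, see \cite[App.~B]{BP2}. We include a proof by induction on $r$. The case $r=1$ is trivial.

Write $u=\diag(u',1)\left(\begin{smallmatrix}1_{r-1}&y\\0&1\end{smallmatrix}\right)$ with a column $y$. Write $u'=b\kappa$ with $b$ lower triangular and $\kappa\in K_{r-1}$. Use $z=\kappa y$ as a new variable, and put $Z_j=\max(1,|z_1|,\dots,|z_j|)$, $Z_0=1$. Then
\[
\beta_r(u)\asymp\beta_{r-1}(u')\prod_{j<r}Z_j^{-1},\qquad\|u\|\ll\|u'\|Z_{r-1},\qquad u_{r-1,r}=b_{r-1,r-1}(z_{r-1}-\zeta),
\]
where $\zeta$ does not depend on $z_{r-1}$, and $|b_{r-1,r-1}|\ge\|u'\|^{-1}$. For $3\varepsilon\le\min(c,1)$ we get
\[
Z_{r-1}^{-1+\varepsilon}(1+|u_{r-1,r}|)^{-c}\ll\|u'\|^{3\varepsilon}Z_{r-2}^{-\varepsilon}\,(1+|z_{r-1}|)^{-1+2\varepsilon}(1+|z_{r-1}-\zeta|)^{-3\varepsilon}.
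\]
By H\"older's inequality, the integral of the last two factors over $z_{r-1}$ is bounded uniformly in $\zeta$. The integral of $Z_{r-2}^{-\varepsilon}\prod_{j\le r-2}Z_j^{-1}$ over the other $z_j$ converges. What remains is \eqref{Uint} for $r-1$, with $4\varepsilon$ in place of $\varepsilon$.
\end{proof}

For $v=e_Ng_v$ and $a\in G_r$ put
\[
\Lambda(a)=\Big|\int_{T_r}\big(WW'|\det|^{s-1}\big)\big(\diag(ta,1)g_v\big)\frac{dt}{\delta(t)}\Big|,\qquad
B^+_s(v;W,W')=\int_{K_r}\Lambda(\kappa)\,d\kappa .
\]
We have $\Lambda(uta)=\delta(t)\Lambda(a)$. On such functions the integral over $K_r$ is invariant under right translation by $G_r$. It is also a constant multiple of $\int_V\int_{K_n\times K_k}\Lambda(\kappa\bar\sn_{Y'})d\kappa\,dY'$. By the first property $B_s^+$ does not depend on $g_v$, and it obeys \eqref{cov} with the factors replaced by their moduli. By the second property
\begin{equation}\label{HB}
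\iint|H(Y+Y',Y')|\,dY'dY\ll\int_{F^n}\int_VB_s^+\big((0_k,1,x);\sn_YW,W'\big)\,dY\,dx .
\end{equation}

\begin{lemma}\label{osc}
Fix $\re s>0$. There is $c>0$ such that, uniformly in $\kappa_0\in K_N$ and in $p=\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$ with $a\in G_r$, $|\det a|=1$,
\[
B_s^+(e_N;p\kappa_0W,\kappa_0W')\ll(1+|s|)\int_{K_r}\Theta_c(\kappa a)\,d\kappa .
\]
\end{lemma}

\begin{proof}
Write $\kappa a=u\tau\kappa'$. On $T_r$ use the coordinates $y_i=t_i/t_{i+1}$ for $i<r$ and $y_r=t_r$. Then
\begin{align*}
\Lambda(\kappa)&=\Big|\int_{T_r}\psi\Big(\sum_{i<r}y_iu_{i,i+1}+y_r(\kappa b)_r\Big)f(t)\,dt\Big|,\\
f(t)&=W(\diag(t\tau\kappa',1)\kappa_0)\,W'(\diag(t\kappa,1)\kappa_0)\,|\det t|^{s-1}\delta(t)^{-1}.
\end{align*}
By \eqref{gauge} there is $c_1>0$ with
\[
|f(t)|\ll\delta(\tau)^{1/2}\|t\tau\|^{-2c_1}\|t\|^{-2c_1}\le\delta(\tau)^{1/2}\|\tau\|^{-c_1}\|t\|^{-c_1}.
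\]
In particular $\Lambda(\kappa)\ll\delta(\tau)^{1/2}\|\tau\|^{-c_1}$. For archimedean $F$, the first derivatives of $f$ along the Lie algebra of $T_r$ satisfy the bound for $f$ with an extra factor $1+|s|$. This follows from \eqref{gauge} for the derivatives of $W$ and $W'$. For $p$-adic $F$, the function $f$ is invariant under an open subgroup of $T_r$ that depends only on $W$ and $W'$.

Suppose that $P=|u_{i,i+1}|$ is large for some $i<r$. Split the integral by a smooth cutoff at $|y_i|\asymp P^{-1/2}$. Where $|y_i|\ll P^{-1/2}$ we have $\|t\|\gg P^{1/4}$, which gains a factor $P^{-c_1/8}$. In the other part $|y_iu_{i,i+1}|\gg P^{1/2}$. This part vanishes for $p$-adic $F$. For archimedean $F$, one integration by parts in $y_i$ gains a factor $(1+|s|)P^{-1/4}$. Hence $\Lambda(\kappa)\ll(1+|s|)\Theta_c(\kappa a)$ for some $c>0$.
\end{proof}

To finish the proof of \eqref{Hest}, write $v=(0_k,1,x)=\lambda e_N\kappa_0$, where $|\lambda|=\|v\|$ and $\kappa_0=\diag(1_k,\kappa_1)$ with $\kappa_1\in K_{n+1}$. Then $p=\kappa_0\sn_Y\kappa_0^{-1}$ has the form required in Lemma~\ref{osc}, with $a=a_{YS}$. Here $S$ is the lower left $n\times n$ block of $\kappa_1^{-1}$. By Cramer's rule $|\det S|=|(\kappa_1)_{n+1,1}|=\|v\|^{-1}$, so the substitution $Y\mapsto YS$ produces a factor $\|v\|^k$. By \eqref{cov} and Lemmas~\ref{Theta} and~\ref{osc},
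\[
\int_VB_s^+(v;\sn_YW,W')\,dY\ll(1+|s|)\,\|v\|^{N(\re s-1)+k}=(1+|s|)\,\|v\|^{N\re s-1-n}.
\]
For $\re s<1/N$ this is integrable over $x\in F^n$. With \eqref{HB} this proves \eqref{Hest}.

\section{Mellin--Barnes form of the integrals}\label{app:expl}

For our Haar measures, the explicit Plancherel formula of Harish-Chandra and Shahidi (see \cite{HII} and \cite[\S2.13]{BP}) reads
\begin{equation}\label{HC}
\int f\,d\mu_n=\sum_{p\ge1}\frac1{p!}\sum_{n_1+\dots+n_p=n}\int\frac{f(\sigma_1\boxplus\dots\boxplus\sigma_p)}{\prod_{i<j}|\bG(\sigma_i\times\sigma_j^\vee)|^{2}}\prod_id\mu_{n_i}(\sigma_i).
\end{equation}
Here $\sigma_i$ runs over the discrete series of $G_{n_i}$, and bars denote the ordinary modulus. The term $p=n$ is an $n$-fold integral over the characters of $F^\times$, and is the literal analog of Gustafson's integral. For $F=\mathbb R$ there are also terms with some $n_i=2$. For $p$-adic $F$ all compositions of $n$ occur. These further terms cannot be omitted from Theorem~\ref{main}: for $\pi=\tau[s/2]$, $\pi'=\tau^\vee[s/2]$ and real $s$, all of them are nonzero and have the same sign.

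For $F=\mathbb C$ only the term $p=n$ is present. Take $\psi(x)=e^{i(x+\bar x)}$, so that $dx=d^2x/\pi$. The quasi-characters are $\chi_u(x)=x^u\bar x^{\bar u}$, where $u,\bar u$ are complex numbers with $[u]=u-\bar u\in\mathbb Z$. One has
\[
\bG(\chi_u)=i^{-[u]}\GC(u),\qquad\GC(u)=\frac{\Gamma(u)}{\Gamma(1-\bar u)},\qquad
\int d\mu_1=\int\mathcal Du=\sum_{l\in\mathbb Z}\int_{\mathbb R}\frac{d\nu}{2\pi},
\]
where $u=l/2+i\nu$ and $\bar u=-l/2+i\nu$ in the last integral. Take the parameters $\boxplus_{a=1}^N\chi_{z_a}$ and $\boxplus_{a=1}^N\chi_{z'_a}$, and put $Z=\sum_a(z_a+z'_a)$. By \eqref{HC}, $J_n=i^{-n[Z]}\mathcal J_n(z,z')$, where
\[
\mathcal J_n(z,z')=\frac1{n!}\int\frac{\prod_{j=1}^n(-1)^{(N-1-n)[u_j]}\prod_{a=1}^N\GC(z_a-u_j)\,\GC(z'_a+u_j)}{\prod_{i\ne j}\GC(u_i-u_j)}\prod_{j=1}^n\mathcal Du_j .
\]
The powers of $i$ cancel in Theorem~\ref{main}, which becomes
\[
\mathcal J_n(z,z')=(-1)^{k[Z]}\,\frac{\prod_{a,b=1}^N\GC(z_a+z'_b)}{\GC(Z-k)}\;\mathcal J_k\big(\tfrac12-z,\tfrac12-z'\big),\qquad n+k=N-1 .
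\]
The function $a$ of \cite{DMV} satisfies $a(1-u)=(-1)^{[u]}\GC(u)$. Put $k=0$, $z_b=-ix_b$ and $z'_b=ix'_b$, and replace $u_j$ by $-iu_j$. The last identity is then the main formula of \cite[\S3.1]{DMV}.

\end{document}
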